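\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\TO}{\mathcal L}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\gam}{\mathsf{\Gamma}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\GL}{GL}
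\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SEF}{SEF}
\DeclareMathOperator{\FEF}{FEF}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Slow and fast transfer operators for arbitrary twists]{Eigenfunctions of slow and fast transfer operators for arbitrary twists and spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Hecke triangle groups, finite-dimensional unitary twists and $\Rea s>0$, $s\neq\frac12$, Adam and Pohl identified the $1$-eigenfunctions of the fast transfer operator with those $1$-eigenfunctions of the slow transfer operator that obey a growth restriction.

We prove such an isomorphism for every finitely generated, non-elementary Fuchsian group with cusps, every finite-dimensional twist and every $s\in\C$. This includes the poles of the fast operator, and twists with expanding cusp monodromy, for which its defining series diverges for all $s$. The result extends to a class of infinite-dimensional twists. We then remove the growth restriction by placing the full slow eigenspace in a four-term exact sequence, and we determine exactly when a growth restriction on the real line suffices.
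\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated, non-elementary Fuchsian group with cusps, acting on the hyperbolic plane $\h$, and let $\chi\colon\Gamma\to\GL(V)$ be a representation (a \emph{twist}). Discretizing the geodesic flow on $\Gamma\backslash\h$ produces two families of transfer operators, indexed by a spectral parameter $s$. The \emph{slow} operator $\TO_s^\slow$ is a finite sum of weighted composition operators, and period functions of Maass cusp forms are among its $1$-eigenfunctions. The \emph{fast} operator $\TO^\fast_s$ arises by summing over all windings around the cusps, and its Fredholm determinant is the Selberg zeta function. To pass between period functions and zeros of the zeta function one has to compare the two $1$-eigenspaces.

For the modular group, where the fast operator is that of Mayer \cite{Mayer}, this comparison is due to Lewis and Zagier \cite{LZ} and to Chang and Mayer \cite{CM}; see \cite{DH} for subgroups of finite index. Adam and Pohl \cite{AP} settled a conjecture from \cite{MP} by treating all Hecke triangle groups. For finite-dimensional unitary $\chi$ and $\Rea s>0$, $s\ne\frac12$, they showed that the fast eigenfunctions correspond to the slow eigenfunctions that extend holomorphically to certain complex domains and behave like $c/x+O(1)$ at the cusps. Bruggeman and Pohl \cite{BP} related both kinds of eigenfunctions to automorphic forms for the non-cofinite Hecke triangle groups, with trivial twist and $0<\Rea s<1$. Pohl and Wabnitz \cite{PW} constructed fast operators for many more groups, and noted that the isomorphism is known only for Hecke triangle groups.

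Non-unitary twists raise a further difficulty. One says that $\chi$ has \emph{non-expanding cusp monodromy} if all eigenvalues of $\chi(p)$ have modulus $1$ for every parabolic $p\in\Gamma$. By Fedosova and Pohl \cite{FP}, these are exactly the twists for which the Euler product of the Selberg zeta function converges in some half-plane; see also the survey \cite{Pohl}. For all other twists the series defining $\TO_s^\fast$ diverges for every $s$, although the slow operator still makes sense.

In this article we remove the restrictions on the group, the twist and the spectral parameter. Every $\Gamma$ as above has a slow operator attached to a tessellation of $\h$ (Section~\ref{sec:groups}). We define the fast operator by Borel summation in a direction $\theta$, which is fixed once and for all. This gives the usual operator if the cusp monodromy is non-expanding. Let $\SEF_s$ be the space of all real-analytic $1$-eigenfunctions of $\TO_s^\slow$. Let $\SEF_s^\as$ be the subspace of \emph{tame} ones, which have an asymptotic Laurent expansion, with controlled polar part, on a disc whose boundary passes through the cusp (Section~\ref{sec:tame}). Let $\FEF_s$ be the $1$-eigenspace of $\TO_s^\fast$. At a pole we understand it in the sense of Gohberg and Sigal, see \eqref{FEF}.

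\begin{thmA}
For every finite-dimensional twist $\chi$ and every $s\in\C$ there is an explicit isomorphism $\SEF_s^\as\cong\FEF_s$. The same holds for twists on Banach spaces that satisfy condition \textup{(R)} of Section~\ref{sec:tame}. This includes all unitary twists for which $1$ is not an accumulation point of the spectrum of any $\chi(p)$ with $p$ parabolic.
\end{thmA}

The failure of an eigenfunction to be tame is measured by its \emph{cusp data}, which lie in a space $\mc Y_s$. Away from the poles, $\mc Y_s$ is a space of real-analytic twisted periodic functions, two for each cusp.

\begin{thmB}
In the situation of Theorem~A there is an exact sequence
\[
0\longrightarrow\FEF_s\longrightarrow\SEF_s\longrightarrow\mc Y_s\longrightarrow\Cok_s\longrightarrow0,
\]
where, away from the poles, $\Cok_s$ is the cokernel of $1-\TO_s^\fast$. If $\dim V<\infty$, then $\dim\Cok_s=\dim\FEF_s<\infty$. If in addition $2s\notin-\N_0$, then an explicit pairing identifies $\Cok_s$ with the dual of the space $\FEF_s$ for the contragredient twist $\chi^*$.
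\end{thmB}

The next result shows that the half-plane $\Rea s>0$ is optimal for the growth restriction used in \cite{AP}, which is the case $M=0$. It also shows that for expanding cusp monodromy no growth restriction of this kind can work.

\begin{thmC}
Let $\dim V<\infty$, $s\in\C$ and $M\in\N_0$. Consider the slow eigenfunctions that have an expansion of the tame form at the cusps only along the real line and only up to an error $O(x^M)$. If $\chi$ has non-expanding cusp monodromy and $2\Rea s+M>0$, then these are exactly the tame eigenfunctions. In all other cases they form a space of infinite dimension.
\end{thmC}

Finally, the isomorphism accounts for multiplicities. The function $\det(1-\TO_s^\fast)$ in the following statement is the Selberg zeta function if the cusp monodromy is non-expanding.

\begin{thmD}
Let $\dim V<\infty$. Then $\det(1-\TO^\fast_s)$ does not vanish identically. Its order at any $s\in\C$ is the dimension of the generalized tame eigenspace of the slow family at $s$, minus the rank of the residue of the fast family at $s$.
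\end{thmD}

Several tools come from earlier work. The formulas for the isomorphism are those of \cite{AP}, and our way of splitting intervals follows \cite{MP, PW}. The periodic part of an eigenfunction goes back to \cite[Chapter~III, \S3]{LZ}. For the trivial twist, regularized parabolic sums and their expansions are studied in \cite{BM, BLZ}. Rugh \cite{Rugh} used the Laplace transform to continue induced transfer operators in the eigenvalue parameter, and our summation adapts this idea to operator weights and all $s$. The main step towards Theorem~B is Proposition~\ref{prop:onto}.

Section~\ref{sec:prelims} introduces the class of slow systems for which we work. Section~\ref{sec:proof} proves Theorem~A and the exactness in Theorem~B. Section~\ref{sec:finite} contains the results that need $\dim V<\infty$. Section~\ref{sec:remarks} compares with \cite{AP} and lists what we do not prove. The Appendix identifies the determinant with the Selberg zeta function.

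\section{Preliminaries}\label{sec:prelims}

\subsection{Slow systems}

Throughout, $V\neq0$ is a complex Banach space. A \emph{coordinate} on $P^1(\R)$ is a real M\"obius transformation. We regard functions on intervals as $V$-valued $s$-densities $\varphi(x)|dx|^s$, so that $g\in\PGL_2(\R)$ acts by $g^*\varphi=|g'|^s\,\varphi\circ g$. We write $C^\omega(K)$ for the densities that extend holomorphically to a complex neighborhood of $K$.

Consider a finite directed graph with vertex set $\mc A$, whose edges $\beta$ run from $\beta^-$ to $\beta^+$. To each vertex $a$ we attach an open interval $I_a\subset P^1(\R)$ with two endpoints. To each edge we attach $g_\beta\in\PGL_2(\R)$ and an invertible bounded operator $w_\beta$ on $V$. These data form a \emph{slow system} if the following conditions hold.
\begin{enumerate}[(S1)]
\item For each $a$, the intervals $J_\beta=g_\beta.I_{\beta^-}$ with $\beta^+=a$ are pairwise disjoint proper subintervals of $I_a$.
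\item There are a set $\mc C$ of \emph{cuspidal ends} $c=(a(c),x_c)$ with $x_c\in\partial I_{a(c)}$, a permutation $\sigma$ of $\mc C$, and edges $\beta_c$ from $a(c)$ to $a(\sigma c)$ with $g_{\beta_c}.x_c=x_{\sigma c}$. In no other case does $g_\beta$ send an endpoint of $I_{\beta^-}$ to an endpoint of $I_{\beta^+}$. Put $g_{c,n}=g_{\beta_{\sigma^{n-1}c}}\cdots g_{\beta_c}$. If $n$ is the period of $c$, then $p_c=g_{c,n}$ is parabolic.
\item From each vertex a directed path, possibly empty, leads to some $a(c)$.
\end{enumerate}
By (S1) the edges $\beta_c$ are pairwise distinct. All other edges are called \emph{inner}. The slow operator acts on $C^\omega(I)=\bigoplus_aC^\omega(I_a)$ by
\[
(\TO_s^\slow\varphi)_a=\sum_{\beta^-=a}\alpha_s(\beta)\varphi_{\beta^+},\qquad \alpha_s(\beta)=w_\beta\, g_\beta^*,
\]
and $\SEF_s=\ker(1-\TO_s^\slow)$. For each $a$ we fix a coordinate $x$ in which $I_a$ is bounded. This turns densities into functions, so that the operators for different $s$ act on the same spaces.

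\subsection{Slow systems of Fuchsian groups}\label{sec:groups}

Let $\Gamma$ be as in the Introduction. A \emph{tessellation} for $\Gamma$ is a union $\mc T$ of finitely many $\Gamma$-orbits of complete geodesics, pairwise disjoint, with two properties.
\begin{enumerate}[(T1)]
\item Each geodesic joins a cusp to a cusp or to an ordinary point, and no ordinary point is an endpoint of two geodesics.
\item Each \emph{tile}, that is, each component of $\h\setminus\bigcup\mc T$, has a finite stabilizer.
\end{enumerate}
By (T1) the geodesics project to proper curves in $\Gamma\backslash\h$, so $\mc T$ is locally finite. By (T2) each tile has finitely many sides.

\begin{lemma}
The group $\Gamma$ has a tessellation.
\end{lemma}

\begin{proof}
Fix a cusp of $X=\Gamma\backslash\h$. Choose finitely many disjoint simple proper arcs that start at this cusp, avoid the cone points, and cut $X$ into discs with at most one cone point each. We let exactly one arc run into each of the other ends of $X$, and we take the arcs to be geodesic near their ends. The group $\Gamma$ acts with finite vertex stabilizers on the tree dual to the lifted arcs. Let $\mc T$ consist of the geodesics that have the same pair of distinct endpoints as some lift. Disjoint arcs have unlinked endpoints, so these geodesics are disjoint. They satisfy (T1).

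Let $\gamma\in\Gamma$ have infinite order. It translates the tree along an axis \cite[Section~I.6.4]{Serre}. If $\omega$ is a lift on this axis, then each side of $\omega$ is mapped into itself by $\gamma$ or by $\gamma^{-1}$. Suppose that both ends of $\omega$ are the same cusp, say $\infty$. Then one side of $\omega$ lies in a vertical strip of finite width, and $\gamma$ fixes $\infty$ and is a translation. This is impossible.

Hence $\omega$ yields a geodesic in $\mc T$ that bounds a half-plane $H$ with $\gamma.H\subseteq H$. The inclusion is strict, since $\gamma$ cannot fix a cusp and a second point. By local finiteness the half-planes $\gamma^n.H$ have empty intersection and cover $\h$. So $\gamma$ stabilizes no tile. A Fuchsian torsion group is finite, and (T2) follows.
\end{proof}

Let $\mc I$ be the set of open intervals of $P^1(\R)$ cut off by the geodesics of $\mc T$. Each geodesic gives two complementary intervals $I$ and $I^*$. The group $\Gamma$ acts freely on $\mc I$; let $(I_a)_{a\in\mc A}$ represent the orbits. If $J\subsetneq I$ and no element of $\mc I$ lies strictly between them, we call $I$ a \emph{parent} of $J$ and $J$ a \emph{child} of $I$. For each parent $\gamma^{-1}.I_b$ of $I_a$ we introduce an edge $\beta$ from $a$ to $b$ with $g_\beta=\gamma$ and $w_\beta=\chi(\gamma)^{-1}$.

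The intervals $J_\beta$ with $\beta^+=b$ are the children of $I_b$, which gives (S1). The geodesics ending at a cusp form a bi-infinite sequence, and consecutive ones bound a common tile. So an interval has exactly one parent and one child sharing a given endpoint if this endpoint is a cusp, and none if it is ordinary. This gives (S2), and (S3) is clear from (T1). Every parabolic element has an axis in the tree dual to $\mc T$, so every cusp is an endpoint. Each cusp of $\Gamma\backslash\h$ contributes two cycles of $\sigma$, one for each side, and the corresponding elements $p_c$ are conjugate to $p$ and $p^{-1}$, where $p$ generates its stabilizer.

\subsection{Monodromy and tameness}\label{sec:tame}

Consider any slow system. Since the $p_c$ are parabolic, there are coordinates $y_c$ such that
\[
y_c(x_c)=\infty,\qquad y_c(I_{a(c)})=(r_c,\infty),\qquad y_{\sigma c}\circ g_{\beta_c}=y_c+1.
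\]
Let $W=V^{\mc C}$. For densities $\psi_c$ defined near $x_c$ in $I_{a(c)}$ we write $\psi_c=\wh\psi_c(y_c)|dy_c|^s$, and we collect the $\wh\psi_c$ in a $W$-valued function $\wh\psi(y)$. For $\varphi\in C^\omega(I)$ we apply this to $\psi_c=\varphi_{a(c)}$ and obtain $\wh\varphi$. The densities $\psi_c$ are analytic at the points $x_c$ if and only if $y^{2s}\wh\psi(y)$ is holomorphic at $\infty$. The tuple $(\alpha_s(\beta_c)\psi_{\sigma c})_c$ corresponds to $A\wh\psi(y+1)$, where $A$ is the \emph{monodromy operator}
\[
(Av)_c=w_{\beta_c}v_{\sigma c}.
\]
In the situation of Section~\ref{sec:groups}, $A^n$ acts on the component $c$ of period $n$ as $\chi(p_c)^{-1}$. Thus, if $\dim V<\infty$, the spectral radius of $A$ is at least $1$, with equality if and only if the cusp monodromy is non-expanding.

We assume the following condition and fix $\theta$.
\begin{enumerate}[(R)]
\item The resolvent of $A$ has at most a pole at $1$, and for some $\theta\in(-\frac\pi2,\frac\pi2)$ the spectrum of $A$ contains no point $e^\tau$ with $\tau\in e^{-i\theta}\R_{>0}$.
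\end{enumerate}
If $\dim V<\infty$, then (R) holds for all but countably many $\theta$. For the unitary twists in Theorem~A it holds for every $\theta$.

Let $\Pi$ be the spectral projection of $A$ at $1$, possibly zero. Write $A=e^N$ on $\Pi W$ with $N$ nilpotent, put $N=0$ on $\ker\Pi$, and let $d\geq 0$ be minimal with $N^d\Pi=0$. Set
\[
W_k=W\quad(k\le0),\qquad W_k=N^{k-1}\Pi W\quad(k\ge1).
\]
A $W$-valued function $g$ on a half-line $(r,\infty)$ is \emph{$s$-tame} if it extends holomorphically to a half-plane $H_\rho=\{\Rea(e^{-i\theta}y)>\rho\}$ with $\rho>0$, and has an asymptotic expansion
\begin{equation}\label{tame}
y^{2s}g(y)\sim\sum_{k\le d}v_ky^k,\qquad v_k\in W_k,
\end{equation}
uniformly as $y\to\infty$ in $H_\rho$. Since the $W_k$ decrease, tameness is preserved by translations in $y$. We put
\[
\SEF_s^\as=\{\varphi\in\SEF_s\mid\text{$\wh\varphi$ is $s$-tame}\}.
\]
Let $\Per$ be the space of real-analytic $h\colon\R\to W$ with $h(y)=Ah(y+1)$. Its subspace
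\[
\Per_s^\as=\{e^{-yN}v\mid v\in\Pi W\cap W_{2s}\}\quad\text{if $2s\in\Z$},\qquad\Per_s^\as=0\quad\text{otherwise},
\]
consists of $s$-tame functions. We call $s$ \emph{exceptional} if $\Per_s^\as\ne0$. The space of cusp data is
\[
\mc Y_s=(\Per/\Per_s^\as)\oplus\Per_s^\as .
\]

\section{Proof of Theorems~A and B}\label{sec:proof}

\subsection{The difference equation at the cusps}

We start with uniqueness and existence of tame solutions of $g(y)-Ag(y+1)=f(y)$.

\begin{lemma}\label{lem:unique}
Let $h\in\Per$ and $h_1\in\Per_s^\as$. If $g=h+h_1\log y$ is $s$-tame, then $h_1=0$ and $h\in\Per_s^\as$.
\end{lemma}

\begin{proof}
The leading coefficient in the expansion of $(1-\Pi)g=(1-\Pi)h$ would be fixed by $A$, so this expansion is zero. Write $h_1=e^{-yN}v_1$. The function $g_1=e^{yN}\Pi g$ has an expansion in the powers $y^{k-2s}$ and satisfies
\[
g_1(y+1)-g_1(y)=v_1\log(1+1/y).
\]
If $vy^\mu$ were the leading non-constant term of that expansion, the left side would be asymptotic to $\mu vy^{\mu-1}$ with $\mu\neq0$, which is impossible. So the expansion is a constant $v$, and $v_1=0$. Either $v=0$, or $2s\in\Z$ and $v\in\Pi W\cap W_{2s}$ by \eqref{tame}.

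Thus $h_0=h-e^{-yN}v$ lies in $\Per$ and is $O(|y|^{-2})$ on some $H_\rho$. For $\tau=re^{-i\theta}$ with $r\in\R$ put
\[
\tilde h(\tau)=\int_{\Rea(e^{-i\theta}y)=b}e^{y\tau}h_0(y)\,dy\qquad(b>\rho).
\]
On the line of integration $|e^{y\tau}|=e^{rb}$, and by Cauchy's theorem the integral does not depend on $b$. Letting $b\to\infty$ gives $\tilde h(\tau)=0$ for $r<0$. The equation $h_0(y)=Ah_0(y+1)$ gives $(1-Ae^{-\tau})\tilde h(\tau)=0$, so $\tilde h(\tau)=0$ for $r>0$ by (R). The Fourier transform is injective, hence $h_0=0$.
\end{proof}

We denote the gamma function by $\gam$ and put $(z)_j=\gam(z+j)/\gam(z)$ for $j\in\Z$. Fix $\rho_0>0$ and consider $W$-valued series $F(y)=\sum_{k\ge0}F_ky^{-k}$ of finite norm $\|F\|=\sup_k\|F_k\|\rho_0^{-k}$.

\begin{lemma}\label{lem:sum}
There are $\rho>0$ and a meromorphic family $(S_s)_{s\in\C}$ of continuous linear maps from such series to holomorphic functions on $H_\rho$ with the following properties.
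\begin{enumerate}[{\rm(i)}]
\item $S_sF(y)-A\,S_sF(y+1)=y^{-2s}F(y)$.
\item At every $s\in\C$, all Laurent coefficients of $t\mapsto y^{2t}S_tF(y)$ are $0$-tame.
\item At every $s\in\C$ we have
\[
S_tF=\frac{\res_sF}{2(t-s)}+S_s^0F+O(t-s).
\]
The map $\res_s$ has image $\Per_s^\as$ and involves only finitely many $F_k$. The function $S^0_sF$ satisfies {\rm(i)}, and $S_s^0F+\log y\cdot\res_sF$ is $s$-tame.
\item For real $s$ with $2s\geq d+1$, and $y\in H_\rho$ with $Y=\Rea(e^{-i\theta}y)-\rho_0\ge1$, we have $\|S_sF(y)\|\le C\|F\|Y^{d-2s}$ with $C$ independent of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G(\tau)=(1-Ae^{-\tau})^{-1}$ has a Laurent expansion $\sum_{j\ge-d}C_j\tau^j$ at $0$, with $C_{-j}=N^{j-1}\Pi$ for $j\geq1$. Its singular set is closed and has bounded real part. By (R) there is $\delta\in(0,\frac\pi4)$ with $|\theta|+\delta<\frac\pi2$ such that $G$ is holomorphic on the sector $|\arg\tau+\theta|\le\delta$, $\tau\ne0$. On this sector
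\[
G_M(\tau)=G(\tau)-\sum_{j<M}C_j\tau^j=O(|\tau|^M)\qquad(M\in\N_0).
\]
The Borel transform
\[
B_sF(\tau)=\sum_{k\ge0}\frac{F_k\,\tau^{2s+k-1}}{\gam(2s+k)}
\]
is $O(\|F\|\,|\tau|^{2\Rea s-1}e^{2\rho_0|\tau|})$ there, locally uniformly in $s$. Put $\rho=4\rho_0/\sin\delta$. For $y\in H_\rho$ and $2\Rea s>d$ we define
\begin{equation}\label{laplace}
S_sF(y)=\int_0^{e^{-i\theta}\infty}e^{-y\tau}G(\tau)B_sF(\tau)\,d\tau .
\end{equation}
The Laplace transform of $B_sF$ is $y^{-2s}F(y)$, which gives (i). Termwise integration also gives
\begin{equation}\label{cont}
S_sF(y)=\sum_{j=-d}^{M-1}C_j\sum_{k\ge0}(2s+k)_jF_k\,y^{-2s-k-j}+\int_0^{e^{-i\theta}\infty}e^{-y\tau}G_M(\tau)B_sF(\tau)\,d\tau .
\end{equation}
The last integral is holomorphic for $2\Rea s+M>0$. This provides the meromorphic continuation, and (i) persists.

For $y\in H_\rho$ we may turn the ray by $\delta$, in the appropriate direction, so that $\Rea(y\tau)\ge|y\tau|\sin\delta$ on the new ray. Hence the integral in \eqref{cont} is $O(|y|^{-2\Rea s-M})$ on $H_\rho$, locally uniformly in $s$. For $k\geq1$, the coefficient of $y^{k-2s}$ in \eqref{cont} is $N^{k-1}\Pi$ applied to a meromorphic function of $s$. Cauchy's formula on a small circle now yields (ii).

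Poles come only from $(2s+k)_{-j}=\prod_{l=1}^j(2s+k-l)^{-1}$. At $2s+k=l\in\{1,\dots,j\}$ its residue in the variable $2s$ is $(-1)^{j-l}/((l-1)!\,(j-l)!)$. Summing over $j$ we find, for $2s\in\Z$,
\[
\res_sF=e^{-yN}\sum_{l\ge\max(1,2s)}\frac{N^{l-1}\Pi F_{l-2s}}{(l-1)!}.
\]
So the image of $\res_s$ is $\Per_s^\as$. The constant Laurent coefficient of $y^{2t}S_tF$ at $t=s$ is $y^{2s}(S_s^0F+\log y\cdot\res_sF)$. Together with (i) and (ii) this proves (iii).

For real $s$ with $2s\ge1$ we have $\gam(2s+k)\ge k!\,\gam(2s)$, and therefore $\|B_sF(\tau)\|\le\|F\||\tau|^{2s-1}e^{\rho_0|\tau|}/\gam(2s)$. Inserting this and $\|G(\tau)\|\le C(1+|\tau|^{-d})$ in \eqref{laplace} gives (iv).
\end{proof}

\begin{remark}\label{rem:abel}
If $\|A^n\|$ grows polynomially and $\Rea s$ is large, then expanding $G$ in \eqref{laplace} gives
\[
S_sF(y)=\sum_{n\ge0}A^n(y+n)^{-2s}F(y+n).
\]
In general, insert a factor $z^n$ in this series. For $z=e^{-\tau_0}$ with $\Rea\tau_0$ large, the sum is \eqref{laplace} with $G(\tau+\tau_0)$ in place of $G(\tau)$. That integral is holomorphic in $\tau_0$ along the ray $e^{-i\theta}\R_{>0}$, and it tends to $S_sF$ as $\tau_0\to0$ on this ray. So for large $\Rea s$, the function $S_sF$ is the value at $z=1$ of the analytic continuation of the power series.
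\end{remark}

\subsection{Fast transfer operators}

For $c\in\mc C$ let $K_c$ be the closure of $J_{\beta_{\sigma^{-1}c}}$. It contains $x_c$ and lies in $I_{a(c)}\cup\{x_c\}$. For $a\in\mc A$ let $K_a\subset I_a$ be a non-degenerate compact interval that contains $J_\beta$ for all inner $\beta$ with $\beta^+=a$. The index $j$ runs through $\mc A\sqcup\mc C$, and $a(j)=j$ for $j\in\mc A$. Put $j(\beta_c)=\sigma c$, and $j(\beta)=\beta^+$ for inner edges. We use the spaces
\[
\mc O=\bigoplus_jC^\omega(K_j)\quad\subset\quad\mc X=\bigoplus_{a}C^\omega(K_a)\oplus\bigoplus_cC^\omega(K_c\setminus\{x_c\}).
\]
Let $\iota\colon C^\omega(I)\to\mc X$ be restriction. Define $\mc M_s\colon\mc X\to C^\omega(I)$ and the operators $\mc P_s,\mc R_s$ on $\mc X$ by
\begin{gather*}
(\mc M_s\psi)_a=\sum_{\beta^-=a}\alpha_s(\beta)\psi_{j(\beta)},\qquad \mc R_s=\iota\mc M_s-\mc P_s,\\
(\mc P_s\psi)_c=\alpha_s(\beta_c)\psi_{\sigma c},\qquad(\mc P_s\psi)_a=0.
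\end{gather*}
We omit the index $s$ when it is fixed. If $\beta^-=a(j)$ and $\beta\neq\beta_j$, then $g_\beta.K_j$ is a subset of $K_{j(\beta)}$ that contains no endpoint of $I_{\beta^+}$. Hence $\mc R\mc X\subseteq\mc O$. Since $\mc M\iota=\TO_s^\slow$, the maps $\iota$ and $\mc M$ are mutually inverse isomorphisms
\begin{equation}\label{unfold}
\SEF_s\cong\ker(1-\mc P-\mc R).
\end{equation}

Let $f\in\mc O$. A real-analytic solution of $\wh\psi(y)-A\wh\psi(y+1)=\wh f(y)$ for large $y$ extends, by this very equation, to a unique $\psi\in\mc X$ with $(1-\mc P)\psi=f$. In this way we identify $\Per$ with $\ker(1-\mc P)$. Applying Lemma~\ref{lem:sum} to $F=y^{2s}\wh f$, we obtain $\mc S_sf,\mc S_s^0f\in\mc X$ and $\res_sf\in\Per_s^\as$. The \emph{fast operator} is
\[
\TO_s^\fast=\mc R_s\mc S_s.
\]
In the convergent case of Remark~\ref{rem:abel} it has the familiar form
\begin{equation}\label{series}
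(\TO_s^\fast f)_j=\sum_{\substack{\beta\text{ inner}\\ \beta^-=a(j)}}\alpha_s(\beta)f_{\beta^+}+\sum_{\substack{c\ne j\\ a(c)=a(j)}}\ \sum_{n\ge1}\alpha_s(\beta_c)\cdots\alpha_s(\beta_{\sigma^{n-1}c})f_{\sigma^nc}.
\end{equation}
We call the maps $g_\beta$ and $g_{c,n}$ occurring here the \emph{branches} starting at $j$.

\begin{lemma}\label{lem:inj}
The operator $\mc R$ is injective on $\Per$.
\end{lemma}

\begin{proof}
Let $h\in\Per$, and regard $h_c$ as a density on $P^1(\R)\setminus\{x_c\}$. Then $(\mc Rh)_j$ is the sum of the $h_c$ with $a(c)=a(j)$ and $c\ne j$. By analytic continuation, $h_c=(\mc Rh)_{a(c)}-(\mc Rh)_c$ on $I_{a(c)}$.
\end{proof}

It follows that the poles of $\TO_s^\fast$ are exactly the exceptional points. They are simple, with residue $\frac12\mc R\res_s$.

\begin{lemma}\label{lem:banach}
There are $\kappa\in(0,1)$ and Banach spaces $\mc B_\eps$, $\eps>0$, decreasing in $\eps$ and with union $\mc O$, such that $\TO_s^\fast$ is a meromorphic family of bounded operators $\mc B_\eps\to\mc B_{\eps/\kappa}$. For every $s$, also $\mc R_s\mc S_s^0\colon\mc B_\eps\to\mc B_{\eps/\kappa}$ is bounded. If $\dim V<\infty$, these operators are nuclear of order $0$ on $\mc B_\eps$, and $\det(1-\TO_s^\fast)\not\equiv0$.
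\end{lemma}

\begin{proof}
Put $\tilde I_a=I_a$ and $\tilde I_c=I_{a(c)}\cup(x_c-\eta,x_c+\eta)$, and let $D_j$ be the disc with diameter $\tilde I_j$. Let $\eta$ be small. By (S2), each edge $\beta\ne\beta_c$ leaving $a(c)$ maps $[x_c-\eta,x_c+\eta]$ into $I_{\beta^+}$. Therefore all branches from $j$ to $j'$ map $D_j$ into one compact subset of $D_{j'}$. They contract the Poincar\'e metrics $\lambda_j|dx|$ by a common factor $\kappa<1$, and they map $K_j$ into $K_{j'}$. Let $\Omega_j(\eps)$ be the hyperbolic $\eps$-neighborhood of $K_j$ in $D_j$. Let $\mc B_\eps$ be the space of tuples of bounded holomorphic functions on the $\Omega_j(\eps)$. The branches map $\Omega_j(\eps/\kappa)$ into $\Omega_{j'}(\eps)$.

For $f\in\mc B_\eps$, the series $F=y^{2s}\wh f$ is as in Lemma~\ref{lem:sum}, with $\rho_0$ depending only on $\eps$. The contribution of an end $c$ to $(\TO^\fast_sf)_j$ consists of the terms $n<m$ in \eqref{series} and the remainder
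\begin{equation}\label{remainder}
\big(A^mS_sF(y_c+m)\big)_c\,|dy_c|^s .
\end{equation}
Since $x_c\notin D_j$, the coordinate $y_c$ is bounded on $\Omega_j(\eps/\kappa)$. So $y_c+m\in H_\rho$ on this set if $m$ is large. This proves the mapping properties. If $\dim V<\infty$, the inclusion $\mc B_{\eps/\kappa}\to\mc B_\eps$ is nuclear of order $0$ \cite{Groth}.

For large real $s$ we use on $\mc B_\eps$ the equivalent norm $\max_j\sup\|f_j\|\lambda_j^{-s}$. The term of a single branch then has norm $O(\kappa^s)$. By Lemma~\ref{lem:sum}(iv), the operator \eqref{remainder} has norm at most $\|A^m\|C^s(m\cos\theta-C)^{d-2s}$, with $C$ independent of $m$ and $s$. For a fixed large $m$ this tends to $0$ as $s\to\infty$. So $1-\TO_s^\fast$ is invertible for large real $s$.
\end{proof}

Following Gohberg and Sigal \cite{GS}, we put
\begin{equation}\label{FEF}
\FEF_s=\Big\{f(s)\ \Big|\ \text{$f(t)\in\mc B_\eps$ holomorphic near $s$},\ \lim_{t\to s}(1-\TO_t^\fast)f(t)=0\Big\}.
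\end{equation}
If $s$ is not exceptional, this is $\ker(1-\TO_s^\fast)$. We shall see that it never depends on $\eps$.

\subsection{Statement of the main theorems}

Let
\[
\mc X_s=\{\psi\in\mc X\mid(1-\mc P)\psi\in\mc O\},\qquad\mc X_s^\as=\{\psi\in\mc X_s\mid\text{$\wh\psi$ is $s$-tame}\}.
\]
Then $\mc O\subseteq\mc X_s^\as$ and $\iota\SEF_s\subseteq\mc X_s$. Every $\psi\in\mc X_s$ has the form $\mc S_s^0f+h$ with $f=(1-\mc P)\psi$ and $h\in\Per$. By Lemma~\ref{lem:sum}(iii),
\[
\wh\psi=h+h_1\log y+(\text{an $s$-tame function}),\qquad h_1=-\res_sf.
\]
By Lemma~\ref{lem:unique}, this decomposition determines $\Phi\psi=(h\bmod\Per_s^\as,\,h_1)$. The map $\Phi\colon\mc X_s\to\mc Y_s$ is surjective, and its kernel is $\mc X_s^\as$. Finally, let
\[
\Cok_s=\mc O/(1-\mc P-\mc R)\mc X_s^\as .
\]
If $s$ is not exceptional, then $\mc X_s^\as=\mc S_s\mc O$, and so $\Cok_s=\mc O/(1-\TO_s^\fast)\mc O$.

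\begin{thm}\label{thm:iso}
For every slow system satisfying \textup{(R)} and every $s\in\C$, the map
\[
\SEF_s^\as\to\FEF_s,\qquad\varphi\mapsto(1-\mc P)\iota\varphi,
\]
is an isomorphism. Its inverse is $f(s)\mapsto\mc M_s\lim_{t\to s}\mc S_tf(t)$, with $f(t)$ as in \eqref{FEF}.
\end{thm}

\begin{thm}\label{thm:exact}
For every slow system satisfying \textup{(R)} and every $s\in\C$, the sequence
\[
0\longrightarrow\SEF_s^\as\longrightarrow\SEF_s\xrightarrow{\ \Phi\iota\ }\mc Y_s\xrightarrow{\ \partial\ }\Cok_s\longrightarrow0
\]
is exact. Here $\partial(\Phi\psi)$ is the class of $(1-\mc P-\mc R)\psi$.
\end{thm}

In particular, suppose that $s$ is not exceptional and that $1-\TO_s^\fast$ is invertible. Then every $h\in\Per$ is the periodic part of exactly one slow eigenfunction, namely $\mc M\big(h+\mc S_s(1-\TO_s^\fast)^{-1}\mc Rh\big)$.

\subsection{Proof of Theorem~\ref{thm:iso}}

Let $f(t)\in\mc B_\eps$ be holomorphic near $s$ with $\res_sf(s)=0$. By Lemma~\ref{lem:sum}(iii), the limit $\psi=\lim_{t\to s}\mc S_tf(t)$ exists and lies in $\mc S_s^0f(s)+\Per_s^\as$. Hence
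\begin{equation}\label{limit}
\psi\in\mc X_s^\as,\qquad(1-\mc P)\psi=f(s),\qquad\TO_t^\fast f(t)\to\mc R\psi\quad\text{in $\mc B_{\eps/\kappa}$}.
\end{equation}
Adding $(t-s)f_1$ to $f(t)$ changes $\psi$ by $\frac12\res_sf_1$. As $f_1$ runs through the tuples of polynomials, this runs through $\Per_s^\as$. If $\psi\in\mc X_s^\as$ and $f=(1-\mc P)\psi$, then $\Phi\psi=0$, which means $\res_sf=0$ and $\psi\in\mc S_s^0f+\Per_s^\as$. So every $\psi\in\mc X_s^\as$ is such a limit, with $f(t)=f+(t-s)f_1$ and $f_1$ polynomial.

Now let $\varphi\in\SEF_s^\as$ and $\psi=\iota\varphi$. By \eqref{unfold}, $f=(1-\mc P)\psi$ equals $\mc R\psi$. With $f(t)$ as just described, \eqref{limit} gives $(1-\TO_t^\fast)f(t)\to0$. It also shows that $f\in\mc B_\eps$ implies $f\in\mc B_{\eps/\kappa}$. So $f$ lies in every $\mc B_\eps$, and $f\in\FEF_s$. If $f=0$, then $\psi\in\Per$ and $\mc R\psi=0$. Then $\varphi=\mc M\psi=0$ by Lemma~\ref{lem:inj}.

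Conversely, let $f(t)$ be as in \eqref{FEF}. The residue $\frac12\mc R\res_sf(s)$ of $\TO_t^\fast f(t)$ vanishes, so $\res_sf(s)=0$ by Lemma~\ref{lem:inj}. The limit $\psi$ in \eqref{limit} is then tame and satisfies $(1-\mc P)\psi=f(s)=\mc R\psi$. By \eqref{unfold}, $\mc M\psi$ is a preimage of $f(s)$ in $\SEF_s^\as$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Exactness at $\SEF_s$ holds because $\ker\Phi=\mc X_s^\as$. We have $\partial(\Phi\psi)=0$ if and only if $\psi$ can be changed by an element of $\mc X_s^\as$ so that it is annihilated by $1-\mc P-\mc R$. By \eqref{unfold} this is exactness at $\mc Y_s$. The following proposition shows that $\partial$ is surjective and completes the proof.

\begin{prop}\label{prop:onto}
For every $s\in\C$ we have $(1-\mc P-\mc R)\mc X_s=\mc O$.
\end{prop}

We use the basic facts on analytic functionals \cite[Section~9.1]{Hormander}. A linear form $u$ on polynomials is \emph{carried} by a compact set $K\subset\R$ if $|u(f)|\le C_\Omega\sup_\Omega|f|$ for every complex neighborhood $\Omega$ of $K$. It then extends continuously to the functions analytic near $K$. It has a smallest compact real carrier, its support. It follows that the support of a finite sum of functionals with disjoint supports is the union of these supports. For a functional on $V$-valued functions, we define the support as the closure of the union of the supports of $f\mapsto u(fv)$, $v\in V$. The statement about sums remains true, and only the zero functional has empty support.

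\begin{proof}
Fix $\eps$ and put $\mc K=\mc R\mc S_s^0$. Let $\Per^b$ be the Banach space of those $h\in\Per$ that are holomorphic on $|\Ima y|<b$ and bounded on the part $|\Rea y|\le1$ of this strip. For large $b$, the operator
\[
\Lambda\colon\mc B_\eps\oplus\Per^b\to\mc B_\eps,\qquad\Lambda(g,h)=(1-\mc K)g+\mc Rh=(1-\mc P-\mc R)(\mc S_s^0g-h),
\]
is bounded. It suffices to show that $\Lambda$ is onto. We first prove that its image is dense. So let $u$ be a continuous functional on $\mc B_\eps$ that vanishes on the image.

\emph{Step 1: $u$ annihilates $(1-\mc P-\mc R)\mc X_s$.} By Lemma~\ref{lem:banach}, the formula $u(f)=u(\mc K^nf)$ with $n$ large extends $u$ to $\mc O$. The extension is continuous on every $\mc B_{\eps'}$ and vanishes on $(1-\mc K)\mc O$. Each $h\in\Per$ is holomorphic, and of at most exponential growth, on some horizontal strip. Its convolutions with Gaussians are entire elements of $\Per$, and they converge to $h$ locally uniformly on this strip. Hence $u(\mc Rh)=0$. Since $\mc X_s=\mc S_s^0\mc O+\Per$, the claim follows.

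Write $u=(u_j)$, where $u_j$ is carried by $K_j$, and put $U_a=\sum_{a(j)=a}u_j$. As $\mc O\subseteq\mc X_s$, we have $u=u\circ\iota\mc M$ on $\mc O$. This means
\begin{equation}\label{transpose}
u_j=\sum_{j(\beta)=j}U_{\beta^-}\circ\alpha_s(\beta),\qquad\text{and hence}\qquad U_a=\sum_{\beta^+=a}U_{\beta^-}\circ\alpha_s(\beta).
\end{equation}

\emph{Step 2: $U_a$ has compact support in $I_a$.} Put $K_a'=K_a$ and $K'_c=\{x\in K_c\setminus\{x_c\}\mid y_c(x)\le y_0\}$. We take $y_0$ so large that $y_0$ is an interior point of each $y_c(K_c)$, and that $\mc R\psi$ depends only on the germs of the $\psi_j$ along the $K'_j$. The kernel
\[
\Theta(z)=\sum_{n\in\Z}A^n\,\frac{e^{-(z-n)^2}}{z-n}
\]
is holomorphic on $\C\setminus\Z$, has a simple pole with residue $1$ at $0$, and satisfies $\Theta(z)=A\Theta(z-1)$. Let $f\in\mc O$ be polynomial and let $\eta>0$ be small. For $y_0<\Rea y<y_0+1$ put
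\[
\wh\psi(y)=-\frac1{2\pi i}\int_{y_0-i\eta}^{y_0+i\eta}\Theta(z-y)\wh f(z)\,dz .
\]
Replacing the segment by the left half of the circle $|z-y_0|=\eta$ continues $\wh\psi$ to the disc $|y-y_0|<\eta$. Replacing it by the right half continues $\wh\psi$ to the disc $|y-y_0-1|<\eta$. On the first disc,
\[
\wh\psi(y)-A\wh\psi(y+1)=\frac1{2\pi i}\oint\Theta(z-y)\wh f(z)\,dz=\wh f(y).
\]
We use this equation to extend $\wh\psi$ to the left and, as $A$ is invertible, to the right. This gives $\psi\in\mc X_s$ with $(1-\mc P)\psi=f$.

Given neighborhoods $\Omega_j$ of the $K_j'$, choose $\eta$ so small that the circle lies in each $y_c(\Omega_c)$. The extension to the left takes finitely many steps. So, on certain neighborhoods of the $K_j'$ that do not depend on $f$, the function $\psi$ is holomorphic and bounded by $C\max_j\sup_{\Omega_j}\|f_j\|$. Step~1 gives $u(f)=u(\mc R\psi)$. Hence $u_j$ is carried by $K'_j$, which is a compact subset of $I_{a(j)}$.

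\emph{Step 3: $u=0$.} The summand $U_{\beta^-}\circ\alpha_s(\beta)$ in \eqref{transpose} has support $g_\beta.\supp U_{\beta^-}\subset J_\beta$. For fixed $\beta^+$ these sets are disjoint by (S1). Thus $g_\beta.\supp U_{\beta^-}\subseteq\supp U_{\beta^+}$ for every edge $\beta$. If some $U_a$ is nonzero, then by (S3) some $U_{a(c)}$ is nonzero. Its support is mapped into itself by the parabolic element $p_c$, so it contains $x_c$. This contradicts Step~2. So all $U_a$ vanish, and $u=0$ by \eqref{transpose}.

\emph{Step 4: $\Lambda$ is onto.} We have shown that $\Lambda$ has dense image, whatever the Banach space $V$. Let $B$ be the unit ball of $\mc B_\eps$. We apply the result to $\ell^\infty(B;V)$, with the weights acting componentwise; condition (R) is preserved. The family $(f)_{f\in B}$ is an element of the corresponding space $\mc B_\eps$, so it is within distance $\frac12$ of the image. Taking components, we find $C$ such that each $f\in B$ is within distance $\frac12$ of some $\Lambda(g,h)$ with $\|(g,h)\|\le C$. Iterating and summing a geometric series shows that $\Lambda$ is onto.
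\end{proof}

\section{Finite-dimensional twists}\label{sec:finite}

From now on $\dim V<\infty$. We prove Theorem~D, the rest of Theorem~B, and Theorem~C.

\subsection{Multiplicities}

Let $r(s)=\dim\Per_s^\as$. This is the rank of the residue of the fast family at $s$. For $m\in\N$, let $\SEF_{s,m}^\as$ be the space of polynomials $\varphi(t)=\sum_{l<m}(t-s)^l\varphi_l$, with $\varphi_l\in C^\omega(I)$, such that
\[
(1-\TO_t^\slow)\varphi(t)=O((t-s)^m)
\]
and the first $m$ Taylor coefficients of $t\mapsto y^{2t}\wh{\varphi(t)}$ at $s$ are $0$-tame. Here $\varphi(t)$ is read as a $t$-density. For large $m$ this is the generalized tame eigenspace in Theorem~D.

\begin{thm}\label{thm:mult}
For every $s\in\C$ we have $\dim\Cok_s=\dim\FEF_s<\infty$. For all large $m$,
\[
\ord_{t=s}\det(1-\TO_t^\fast)=\dim\SEF^\as_{s,m}-r(s).
\]
\end{thm}

\begin{proof}
Choose a projection $\pi$ on $\mc O$ with kernel $\ker\res_s$ and with polynomial values. It has rank $r(s)$. The family
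\[
T_t=\mc S_t\big(1-\pi+2(t-s)\pi\big)
\]
is holomorphic at $s$. By \eqref{limit}, $T_s$ maps $\mc O$ to $\mc X_s^\as$. It satisfies $(1-\mc P)T_s=1-\pi$, and it maps $\pi\mc O$ isomorphically onto $\Per_s^\as$. Since $(1-\mc P)\mc X_s^\as=\ker\pi$ and $\mc X_s^\as\cap\Per=\Per_s^\as$, the map $T_s\colon\mc O\to\mc X_s^\as$ is bijective. Moreover,
\[
(1-\mc P_t-\mc R_t)T_t=(1-\TO_t^\fast)\big(1-\pi+2(t-s)\pi\big)=:1-\mc K_t,
\]
where $\mc K_t\colon\mc B_\eps\to\mc B_{\eps/\kappa}$ is holomorphic at $s$. The operator $1-\mc K_s$ is Fredholm of index $0$ on $\mc B_\eps$. It is bijective on $\mc O/\mc B_\eps$, where $\mc K_s$ is locally nilpotent. Its kernel on $\mc O$ is isomorphic to $\SEF_s^\as$, and its cokernel is $\Cok_s$. This proves the first claim.

We now compute with jets modulo $(t-s)^m$. Call an $\mc X$-valued jet $\psi(t)$ \emph{admissible} if $(1-\mc P_t)\psi(t)$ has coefficients in $\mc O$ and $y^{2t}\wh{\psi(t)}$ has $0$-tame coefficients. By Lemma~\ref{lem:sum}(ii), $T_t$ maps $\mc O$-valued jets to admissible jets. This map is bijective, by induction on $m$, because $T_s$ is bijective. As in \eqref{unfold}, $\SEF_{s,m}^\as$ is isomorphic to the space of admissible jets annihilated by $1-\mc P_t-\mc R_t$. Hence it is isomorphic to the space of jets annihilated by $1-\mc K_t$, and these have coefficients in $\mc B_\eps$.

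By the local factorization and the logarithmic residue theorem of \cite{GS}, the latter space has dimension $\sum_l\min(m,k_l)$. Here the $k_l$ are the partial multiplicities of $1-\mc K_t$ at $s$, and their sum is the order of $\det(1-\mc K_t)$. It remains to note that $\det(1-\mc K_t)=(2(t-s))^{r(s)}\det(1-\TO_t^\fast)$.
\end{proof}

\subsection{Duality}

In this subsection the slow system comes from a tessellation. The cuspidal ends are then the $\Gamma$-orbits of pairs $(I,x)$, where $I\in\mc I$ and $x\in\partial I$ is a cusp. If $c$ is the orbit of $(I,x)$, let $c^*$ be the orbit of $(I^*,x)$. We extend the coordinates $y_c$ and the components of $W$ equivariantly to all pairs.

The parents of $I^*$ are the intervals $J^*$ with $J$ a child of $I$. Hence $(\sigma c)^*=\sigma^{-1}c^*$. As $c$ and $c^*$ lie in different cycles of $\sigma$, we may arrange that $y_{(I^*,x)}=-y_{(I,x)}$. We pair the component $c^*$ for $\chi^*$ with the component $c$ for $\chi$. The space $W$ for $\chi^*$ then becomes the dual $W^*$, and the monodromy operator for $\chi^*$ becomes the transpose of $A$. So we can use the same $\theta$ for both twists.

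\begin{thm}\label{thm:dual}
Let $2s\notin-\N_0$. There is an isomorphism $u\mapsto f'$ from $\Cok_s(\chi)^*$ onto $\FEF_s(\chi^*)$. If $\wh{f'}(z)=\sum_{k\ge0}F'_kz^{-2s-k}$, then for every entire $h\in\Per$,
\[
u(\partial h)=-\sum_{k\ge0}\frac{(-1)^k}{(2s)_k}\big\langle F'_k,h^{(k)}(0)\big\rangle .
\]
\end{thm}

For general $h\in\Per$ one applies this formula termwise to the twisted Fourier series of $h$.

\begin{proof}
Let $u$ be a linear form on $\mc O$ that vanishes on $(1-\mc P-\mc R)\mc X_s^\as=(1-\mc K_s)\mc O$. It is continuous on each $\mc B_\eps$, and it satisfies \eqref{transpose} since $\mc O\subseteq\mc X_s^\as$. For $I=\gamma.I_a$ put $U_I=U_a\circ\chi(\gamma)^{-1}\gamma^*$. By \eqref{transpose}, $U_I$ is the sum of the $U_J$ over the children $J$ of $I$. Further, $u_c=U_J$ for the child $J$ of $I_{a(c)}$ that ends at $x_c$.

The kernel $k_s(x,z)=|x-z|^{-2s}|dx|^s|dz|^s$ is M\"obius invariant. Define $V^*$-valued densities by
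\[
\langle\varphi'_{I^*}(z),v\rangle=U_I\big(k_s(\cdot,z)v\big)\qquad(z\in I^*,\ v\in V).
\]
They are real-analytic and $\chi^*$-equivariant, and $\varphi'_{I^*}$ is the sum of the $\varphi'_{J^*}$ over the parents $J^*$ of $I^*$. So they define $\varphi'\in\SEF_s(\chi^*)$. If $\varphi'=0$, then expansion at $z=\infty$, in a coordinate in which $I$ is bounded, gives $(2s)_kU_I(x^kv)=0$ for all $k$. As $2s\notin-\N_0$, this forces $u=0$.

We show that $\varphi'$ is tame. For $W$-valued functions $g$ let
\[
\nu(g)=\sum_c(U_{a(c)}-u_c)\big(g_c(y_c)|dy_c|^s\big).
\]
This is an analytic functional with compact support in $\R$. If $\psi\in\mc X$ and $\psi_a=0$ for all $a\in\mc A$, then $u(\mc R\psi)=\nu(A\wh\psi(\cdot+1))$. In particular $u(\partial h)=-\nu(h)$ for $h\in\Per$, and $\nu$ vanishes on $\Per_s^\as$.

For $v\in W$ and large real $z$, let $f_{z,v}\in\mc O$ be given by $\wh f_{z,v}(y)=(y+z)^{-2s}v$, with zero components for $a\in\mc A$. Put $f'=(1-\mc P)\iota\varphi'$. In the cusp coordinates the kernel $k_s$ is $(y+z)^{-2s}$, so
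\begin{equation}\label{stieltjes}
\langle\wh{f'}(z),v\rangle=\nu\big((\cdot+z)^{-2s}v\big),\qquad\langle\wh{\varphi'}(z),v\rangle=\langle\wh{f'}(z),v\rangle+u(f_{z,v}).
\end{equation}
Define matrix functions by $\zeta(y)v=S_s^0v$ and $\zeta_1(y)v=\res_sv$, where $v$ is regarded as a constant series. Their transposes are the corresponding functions for $\chi^*$. Let $\psi_{z,v}\in\mc X_s$ be the solution of $(1-\mc P)\psi_{z,v}=f_{z,v}$ with $\wh\psi_{z,v}(y)=\zeta(y+z)v$. Then \eqref{stieltjes} becomes
\[
\langle\wh{\varphi'}(z),v\rangle=\nu\big(\zeta(\cdot+z)v\big)+u\big(\partial\Phi\psi_{z,v}\big),\qquad\Phi\psi_{z,v}=\big(0,\,-e^{-yN}\zeta_1(z)v\big).
\]
The second summand equals $\langle\lambda,\zeta_1(z)v\rangle$ for a fixed $\lambda\in W^*$, so its contribution to $\wh{\varphi'}$ is $s$-tame. Since $\nu$ vanishes on $\Per_s^\as$, we may replace $\zeta(y+z)$ in the first summand by $\zeta(y+z)+\zeta_1(y+z)\log z$. By Lemma~\ref{lem:sum}(iii), the transpose of this matrix has $s$-tame columns as a function of $z$, uniformly for $y$ in compact subsets of $\C$. So $\wh{\varphi'}$ is $s$-tame, and $f'\in\FEF_s(\chi^*)$ by Theorem~\ref{thm:iso}.

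Thus $u\mapsto f'$ is an injection $\Cok_s(\chi)^*\to\FEF_s(\chi^*)$. By Theorem~\ref{thm:mult}, $\dim\FEF_s(\chi)\le\dim\FEF_s(\chi^*)$. Exchanging $\chi$ and $\chi^*$ gives equality, so the injection is onto. Finally, \eqref{stieltjes} yields $\langle F'_k,v\rangle=(-1)^k(2s)_k\,\nu(y^kv)/k!$. Applying $\nu$ to the Taylor series of $h$ gives the stated formula.
\end{proof}

\subsection{Growth restrictions on the real line}

For $M\in\N_0$, let $\SEF_s^{(M)}$ be the space of those $\varphi\in\SEF_s$ for which there are $v_k\in W_k$ with
\[
y^{2s}\wh\varphi(y)=\sum_{-M<k\le d}v_ky^k+O(y^{-M})\qquad\text{as $y\to+\infty$ in $\R$}.
\]

\begin{thm}\label{thm:real}
Suppose that the spectral radius of $A$ is at least $1$. If it equals $1$ and $2\Rea s+M>0$, then $\SEF_s^{(M)}=\SEF_s^\as$. Otherwise $\dim\SEF_s^{(M)}=\infty$.
\end{thm}

\begin{proof}
Suppose that we are in the second case. Choose an eigenvector $v$ of $A$ whose eigenvalue $\lambda$ has maximal modulus. The functions $e^{(2\pi in-\log\lambda)y}v$, $n\in\Z$, lie in $\Per$, are linearly independent, and are $O(y^{-2\Rea s-M})$. The spaces $\Per_s^\as$ and $\Cok_s$ have finite dimension. By Theorem~\ref{thm:exact}, there is an infinite-dimensional space of $\varphi\in\SEF_s$ for which $\wh\varphi$ is a finite combination of these functions plus a tame function. It is contained in $\SEF_s^{(M)}$.

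In the first case let $\varphi\in\SEF_s^{(M)}$, and write $\wh\varphi=h+h_1\log y+(\text{tame})$. Since $2\Rea s+M>0$,
\begin{equation}\label{realexp}
h+h_1\log y=q+o(1),\qquad q=\sum_{-M<k\leq d}v_ky^{k-2s},\quad v_k\in W_k.
\end{equation}
We have to show that $h_1=0$ and $h\in\Per_s^\as$.

The function $q_0=(1-\Pi)q$ satisfies $q_0(y)-Aq_0(y+1)=o(1)$. As $1-A$ is injective on $\ker\Pi$, the leading term of $q_0$ tends to $0$, and hence so does $q_0$. Thus $A^{-n}(1-\Pi)h(y)=(1-\Pi)h(y+n)\to0$ as $n\to\infty$. The vectors $v$ with $A^{-n}v\to0$ form an invariant subspace that contains no eigenvector. So $(1-\Pi)h=0$.

Now $h=e^{-yN}b(y)$ with $b$ periodic. The left side of \eqref{realexp} therefore has the form $\sum_{l<d}(b_l(y)+b'_l\log y)y^l$, with periodic $b_l$ and constant $b_l'$. Dividing by the highest power $y^l$, we see that $b_l(y)+b_l'\log y$ is a finite sum of terms $vy^{k-2s}$, up to $o(1)$. No term with $\Rea(k-2s)>0$ can occur. So the sum is bounded, $b'_l=0$, and $b_l(y)=vy^{i\mu}+o(1)$, where $v=0$ or $i\mu=k-2s$ for some $k$. Comparing the values at $y+n$ and $y'+n$ for $n\to\infty$ shows that $b_l$ is constant. Then $vy^{i\mu}$ converges, so $b_l=0$ unless $2s\in\Z$.

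We move $b_ly^l$ to the right side and continue with $l-1$. In the end $h_1=0$ and $b$ is constant. If $b\neq0$, then $2s\in\Z$, and the constant terms in \eqref{realexp} give $b=v_{2s}\in W_{2s}$. Thus $h\in\Per_s^\as$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\begin{enumerate}[(a)]
\item The operators of \cite{AP} come from slow systems. For the Hecke triangle group of cusp width $\ell<2$, take the tessellation by the translates of the imaginary axis. For $\ell\ge2$, take the intervals $(-1,\infty)$ and $(-\infty,1)$. From the first, the edge $x\mapsto x+\ell$ leads to the first, and $x\mapsto-1/(x+\ell)$ leads to both. The edges from the second are the mirror images.

If $\chi$ extends to the triangle group, these systems have the symmetry $x\mapsto1/x$ or $x\mapsto-x$. For a symmetric choice of the $K_a$ it commutes with all our maps, so Theorems~\ref{thm:iso} and~\ref{thm:exact} split into odd and even parts. Folding \eqref{series} by the symmetry gives the odd and even fast operators of \cite{AP}, up to the choice of domains.

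\item For unitary $\chi$, the growth restriction of \cite{AP} reads $y^{2s}\wh\varphi=v_1y+O(1)$, and the functional equation forces $v_1\in\ker(1-A)=W_1$. So it defines $\SEF_s^{(0)}$. By Theorems~\ref{thm:iso} and~\ref{thm:real}, the isomorphism of \cite{AP} holds for all $\Rea s>0$, including $s=\frac12$, without any hypothesis of holomorphic extension. It fails for every $s$ with $\Rea s\le0$. That hypothesis does not help there, since the eigenfunctions constructed in the proof of Theorem~\ref{thm:real} are holomorphic on half-planes $H_\rho$.

\item Relations between the weights $w_\beta$ are used only in Theorem~\ref{thm:dual} and in the Appendix. Replacing $w_\beta$ by $z^{-1}w_\beta$ therefore extends the other results to every eigenvalue $z\ne0$ of the slow operator, subject to the hypotheses on the new monodromy operator $z^{-1}A$.

\item We do not prove the duality of Theorem~\ref{thm:dual} for $2s\in-\N_0$, and we do not treat infinite-dimensional twists that violate (R). For expanding cusp monodromy, both sides of Theorem~\ref{thm:iso} may depend on $\theta$, and we give no spectral interpretation of them. The construction in \cite{PW} involves further reduction steps, and we have not compared its output with \eqref{series}.
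\end{enumerate}

\appendix

\section{The Selberg zeta function}

The following computation is standard; compare \cite{Ruelle, FP, PW}. We write $N(\gamma)$ for the norm of a hyperbolic element $\gamma$.

\begin{prop}
Suppose that the slow system comes from a tessellation, that $\dim V<\infty$, and that $\chi$ has non-expanding cusp monodromy. Then, for $\Rea s\gg1$,
\[
\det(1-\TO_s^\fast)=\prod_{[\gamma]}\prod_{k\ge0}\det\big(1-\chi(\gamma)N(\gamma)^{-s-k}\big),
\]
where $[\gamma]$ runs through the primitive hyperbolic conjugacy classes of $\Gamma$.
\end{prop}

\begin{proof}
It suffices to consider large real $s$. The weight of the branch $g_{c,n}$ grows polynomially in $n$. Its contraction factor on $\Omega_j(\eps/\kappa)$ is at most $\kappa$ and is $O(n^{-2})$. Hence \eqref{series} converges in nuclear norm, and
\[
\log\det(1-\TO_s^\fast)=-\sum_{n\geq1}\frac1n\tr(\TO_s^\fast)^n
\]
expands into an absolutely convergent sum over closed paths of branches. The composite $\gamma$ of such a path maps a disc compactly into itself, so it is hyperbolic. By the trace formula for composition operators \cite{Ruelle}, the path contributes $\tr\chi(\gamma^{-1})\,N(\gamma)^{-s}/(1-N(\gamma)^{-1})$ to the trace.

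Consider a closed path in the graph of the slow system that does not merely run around a cycle of $\sigma$. Read cyclically, it splits uniquely into inner edges and maximal runs $\beta_c\beta_{\sigma c}\cdots$, that is, into branches. On the other hand, an element $\gamma\in\Gamma$ of infinite order has an axis in the tree dual to $\mc T$. The intervals $I\in\mc I$ with $\gamma.I\subsetneq I$ correspond to the edges of this axis and form a chain of successive parents. Their images in the graph form a closed path whose composite is conjugate to $\gamma$.

Since $\Gamma$ acts freely on $\mc I$, this is a bijection between conjugacy classes of elements of infinite order and closed paths up to rotation, compatible with powers. A parabolic element maps an interval into itself only if it fixes an endpoint, so the parabolic classes correspond to the cycles of $\sigma$. Therefore
\[
\log\det(1-\TO_s^\fast)=-\sum_{[\gamma]}\sum_{l\ge1}\frac1l\,\frac{\tr\chi(\gamma^{-l})\,N(\gamma)^{-ls}}{1-N(\gamma)^{-l}}.
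\]
Replacing $\gamma$ by $\gamma^{-1}$ and expanding the denominator gives the claim.
\end{proof}

\end{document}
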